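# Competitive Optimality and Benign Overfitting of Bayesian Regression Trees and Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of Bayesian trees and forests compares their error with a worst-case rate, up to constants and logarithms, in regimes where overfitting is ruled out. We compare them instead with the best algorithm for the function at hand. Our benchmark is an oracle that knows the regression function except for the labels of the active covariates. For a Bayesian forest with a subset prior, we prove three results. (a) From $n$ observations it predicts as well, in logarithmic loss, as the oracle does from $n-o(n)$, up to a vanishing error that is free of the dimension $p$. (b) When $\log p/n\to\kappa$, its exact limiting risk is given by a variational formula and is the smallest possible, with no smoothness assumption. (c) Past an explicit threshold in $\kappa$ the posterior overfits: its draws fit the data to the noise level and have twice the optimal prediction risk, while its mean remains optimal. Complexity priors designed to prevent overfitting can be strictly worse.

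## 1. High-dimensional Regression Setup

Bayesian CART and BART [5, 6] are often used when most covariates are irrelevant. We ask how much better any other method could do on the same problem, and what happens to the posterior when irrelevant covariates are numerous enough to fit the noise.

We observe independent pairs $Z_i=(X_i,Y_i)$ from

$$
Y_i=f_0(X_i)+\varepsilon_i,\qquad X_i\sim P\ \text{on }[0,1]^p,\qquad \varepsilon_i\sim\mathcal N(0,1), \tag{1.1}
$$

with $\varepsilon_i$ independent of $X_i$. The regression function has the form

$$
f_0(x)=g(x_s),\qquad x_s=(x_{s_1},\dots,x_{s_q}).
$$

Here $g:[0,1]^q\to[-B,B]$ is its *shape*, and $s=(s_1,\dots,s_q)$ is a vector of distinct *labels*. Only the bound $B$ is known.

Ročková and van der Pas [20] proved that spike-and-tree posteriors contract at the rate $n^{-\alpha/(2\alpha+q)}$, up to logarithms, when $g$ is $\alpha$-Hölder and $\log p\lesssim n^{q/(2\alpha+q)}$. They also treated additive $g$. Their prior charges each variable an extra factor $p^{-a}$, and their posteriors do not overfit. Later work covers soft trees [11], branching process priors [19], anisotropic and discontinuous functions [10], and the limit of many trees [14]. Similar rates hold for optimal decision trees [25].

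These results measure optimality by minimax rates such as those of Yang and Tokdar [27]. They leave open whether another method is better by a large factor at a given $f_0$. They give no conclusion when the selection term $q\log p/n$ is of order one.

Our benchmark comes from compound decision theory [18, 9], where the competitor knows the parameter up to a permutation. It has been used for distribution estimation [16] and generalized linear models [24], and hierarchical Bayes rules attain related benchmarks in sequence models [4]. For a *known* link function, sharp recovery thresholds and all-or-nothing transitions appear in [21, 17, 12]. The variational problem in Section 5 is the one that defines the decodable set of users in a multiple access channel [15]. In our setting the link is unknown and nonparametric, and we analyze the out-of-sample risk of one fixed hierarchical prior.

### 1.1 Our Contributions

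Theorem 4.1 is a nonasymptotic oracle inequality with leading constant one. It holds for every design $P$, every $p$ and every $n$. When the covariates are exchangeable, it shows that no algorithm which treats the columns symmetrically has an asymptotic advantage over a Bayesian forest, even if that algorithm was designed for the true $g$. The result covers smooth functions of a few variables, and additive functions with $o(n)$ components.

Theorem 5.1 gives the exact learning curve when $\log p/n\to\kappa$. It determines which variables the posterior finds, where overfitting begins and how large it is. It also shows that every prior with optimal logarithmic risk has the same excess error in its draws.

Theorem 5.2 shows that the subset layer introduced in [20] is essential in this regime, and that the factor $p^{-a}$ is harmful.

### 1.2 Notation

We write $[q]=\{1,\dots,q\}$ and $(p)_j=p!/(p-j)!$. We use repeatedly that $(p)_j\ge (p/e)^j$ for $j\le p$. The norm and inner product are those of $L_2(P)$. The standard normal density is $\phi$, and $\varphi_f(y\mid x)=\phi(y-f(x))$. The law of $Z^n=(Z_1,\dots,Z_n)$ under the regression function $f$ is $P_f^n$. Kullback–Leibler divergence is denoted by $\mathrm{KL}$.

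### 1.3 Outline

Section 2 introduces the oracle and the inequality on which our analysis rests. Section 3 defines the prior. The main results are in Sections 4 and 5, and Section 6 discusses their scope. Sections 7–10 contain the proofs.

## 2. Background

Fix $g$ and $P$. Unless $s$ is declared fixed, $\mathbb E$ averages over the data, an independent test point $X\sim P$, and a uniformly distributed label vector $s$. An estimator $\hat f$ and a predictive density $\hat\varphi$ have quadratic and logarithmic risks

$$
\mathbb E\,[\hat f(X)-f_0(X)]^2,\qquad \mathbb E\,\mathrm{KL}\big(\varphi_{f_0}(\cdot\mid X)\,\|\,\hat\varphi(\cdot\mid X)\big).
$$

**Definition 2.1 (Oracle risks).** Let $\mathcal R_n^\star$ and $\mathcal K_n^\star$ be the smallest values of these two risks over all procedures that use $n$ observations. The procedures may depend on $g$ and $P$.

Both minima are attained by Bayes' rule with known $g$ and uniform $s$. We denote its predictive density by $\varphi_n^\star$ and the mean of that density by $f_n^\star$. Both oracle risks are nonincreasing in $n$.

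Call a procedure *equivariant* if its prediction is unchanged in law when the same permutation is applied to the columns of the training and test covariates. This includes the usual forms of random forests, boosting and the lasso. If $P$ is exchangeable, the risk of an equivariant procedure does not depend on $s$. The oracle risks then bound it from below at each individual $f_0$.

For a prior $\Pi$ on functions bounded by $B$, write

$$
\hat f_n=\int f\,d\Pi(f\mid Z^n),\qquad \hat\varphi_n=\int\varphi_f\,d\Pi(f\mid Z^n),
$$

and let $\mathcal R_n(\Pi)$ and $\mathcal K_n(\Pi)$ be their risks. Let $Q^n$ be the average of $P_{f_0}^n$ over $s$, and put

$$
D_n=\mathrm{KL}\Big(Q^n\,\Big\|\int P_f^n\,d\Pi(f)\Big).
$$

Conditioning on the data and applying the chain rule give

$$
\mathcal K_n(\Pi)-\mathcal K_n^\star=\mathbb E\,\mathrm{KL}(\varphi_n^\star\|\hat\varphi_n),\qquad \sum_{k=0}^{n}\big[\mathcal K_k(\Pi)-\mathcal K_k^\star\big]=D_{n+1}. \tag{2.1}
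$$

A mixture of unit-variance normal densities with means in $[-B,B]$ is sub-Gaussian with variance proxy $1+B^2$. The Donsker–Varadhan inequality therefore gives

$$
\mathcal R_n(\Pi)-\mathcal R_n^\star=\mathbb E\,[f_n^\star(X)-\hat f_n(X)]^2\le 2(1+B^2)\big[\mathcal K_n(\Pi)-\mathcal K_n^\star\big]. \tag{2.2}
$$

The second identity in (2.1) is the classical route to bounds that are *averaged over sample sizes* [2, 26, 13]. A bound at a given sample size is usually obtained from a sieve and tests [8], which show that the posterior contracts. That route is closed here, because the posterior will often fail to contract. We use the following inequality instead.

**Lemma 2.1.** *Let $\Pi$ be any prior on functions bounded by $B$, and put $c_B=3e^{7B^2}$. For all integers $0\le m\le n$,*

$$
\mathbb E\,\frac{\varphi^\star_{n-m}(Y_{n+1}\mid X_{n+1})}{\hat\varphi_n(Y_{n+1}\mid X_{n+1})}\le 1+c_B\sqrt{\frac{D_{n+1}}{m+1}} .
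$$

*Proof.* Section 7.1.

A bound on an expected ratio is the form that competitive optimality takes in Bell and Cover [3]. The proof combines a betting martingale, of the kind used in [23], with the harmonic mean identity for leave-one-out predictive densities [7].

## 3. On Forests and Their Labels

### 3.1 Subset Priors

Our prior $\Pi$ has four layers.

* **(P1)** The number of trees $T$ has a fixed distribution $\pi(T)$ with finite moments of all orders. Examples are $T=1$ (Bayesian CART), $T=200$ (BART) and $\pi(T)=2^{-T}$.
* **(P2)** Each tree independently receives a subset size $q^t\in\{0,\dots,p\}$ with probability proportional to $2^{-q^t}$. It then receives a uniformly distributed vector $\sigma^t$ of $q^t$ distinct labels.
* **(P3)** Each tree partitions $[0,1]^{q^t}$ by the branching process of [5]. A node at depth $d$ splits with probability $\gamma(1+d)^{-\eta}$, where $\gamma\in(0,1)$ and $\eta>0$. The direction is uniform on $[q^t]$, and the cut is uniform on that side of the cell. If $q^t=0$, the tree is a single leaf.
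* **(P4)** The leaf values are independent $\mathcal N(0,1/T)$.

Let $h_t$ be the resulting step function on $[0,1]^{q^t}$. With $\psi(y)=\max\{-B,\min\{y,B\}\}$, the regression function is

$$
f(x)=\psi\Big(\sum_{t=1}^T h_t(x_{\sigma^t})\Big).
$$

We write $W$ for the set of labels that occur in $\sigma^1,\dots,\sigma^T$. Layer (P2) is the subset layer of [20] with the factor $p^{-aq^t}$ removed. The resulting posterior is equivariant.

### 3.2 The Cost of a Shape

Given $T$ and the subset sizes, the *unlabelled* forest $(h_1,\dots,h_T)$ has a law $\mu$ that does not involve $p$. This lets us separate the cost of a shape from the cost of its labels.

**Definition 3.1 (Complexity).** Choose $T$ with $\pi(T)>0$ and a partition of $[q]$ into blocks $J_1,\dots,J_T$, some of which may be empty. Choose a law $\nu$ for unlabelled forests with $q^t=|J_t|$, and write $h(u)=\sum_t h_t(u_{J_t})$. The *complexity* $\mathcal C_n(g)$ is the infimum, over these choices, of

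$$
\log\frac1{\pi(T)}+T+2q+\mathrm{KL}(\nu\|\mu)+\frac n2\int\mathbb E\,\big[\psi(h(X_s))-g(X_s)\big]^2\,d\nu(h).
$$

**Lemma 3.1.** *Under* (P1)–(P4), *$D_n\le\mathcal C_n(g)$ for every $P$ and every $p\ge q$.*

*Proof.* We compare two joint laws of the prior parameter and the data.

Under the first law, $T$ and $q^t=|J_t|$ are fixed, $s$ is uniform, $\sigma^t=s_{J_t}$, $h\sim\nu$, and the data follow (1.1). Under the second, the parameter is drawn from $\Pi$ and the data from $P_f^n$. Marginalizing to the data shows that $D_n$ is at most the divergence between these laws.

Each subset size $j$ has prior probability at least $2^{-j-1}$. By the chain rule, the divergence is at most

$$
\log\frac1{\pi(T)}+(q+T)\log2+\log\frac{\prod_t(p)_{q^t}}{(p)_q}+\mathrm{KL}(\nu\|\mu)+\frac n2\int\mathbb E\,[\psi(h(X_s))-g(X_s)]^2\,d\nu .
$$

The third term is at most $q$, because $\prod_t(p)_{q^t}\le p^q\le e^q(p)_q$. ∎

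The prior and the oracle both pay about $q\log p$ for the labels, and these two costs cancel. The remaining cost is small in both regimes studied in [20].

**Lemma 3.2.** *Let $0<\alpha\le1$. The following bounds hold uniformly in $p$.*

1. *If $q$ is fixed and $g$ is $\alpha$-Hölder, then for every design $P$ and all $n\ge2$,*
$$\mathcal C_n(g)\lesssim n^{q/(2\alpha+q)}\log n .$$

2. *Let $P$ be uniform and $\pi(T)=2^{-T}$. Suppose that $g(u)=\psi\big(T_0^{-1/2}\sum_{t\le T_0}g^t(u_{J_t})\big)$, where $T_0\le n/2$ and the blocks $J_t$ partition $[q]$ and have sizes at most $\bar q$. Suppose that the $g^t$ have uniformly bounded supremum and $\alpha$-Hölder norms. Then, with a constant free of $T_0$,*
$$\mathcal C_n(g)\lesssim n\,(T_0/n)^{2\alpha/(2\alpha+\bar q)}\log(n/T_0).$$

3. *If $P$ is uniform and $g$ is any fixed measurable function bounded by $B$, then $\mathcal C_n(g)=o(n)$.*

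*Proof.* Section 10.

## 4. Bayesian Forests Are Competitively Optimal

**Theorem 4.1.** *Let $\Pi$ be the prior* (P1)–(P4). *Let $P$ be any distribution on $[0,1]^p$, and let $g$ be any measurable function of $q\le p$ variables with $|g|\le B$. For $0\le m\le n$, put $\rho=\mathcal C_{n+1}(g)/(m+1)$. Then*

$$
\mathcal K_n(\Pi)\le\mathcal K^\star_{n-m}+c_B\sqrt\rho, \tag{4.1}
$$

$$
\mathcal R_n(\Pi)\le\mathcal R_n^\star+2(1+B^2)\big[\mathcal K^\star_{n-m}-\mathcal K_n^\star+c_B\sqrt\rho\,\big], \tag{4.2}
$$

$$
\frac1{m+1}\sum_{k=n-m}^n\mathcal R_k(\Pi)\le\mathcal R^\star_{n-m}+2(1+B^2)\rho. \tag{4.3}
$$

*Proof.* Section 7.2.

Inequality (4.1) concerns the ordinary posterior predictive at a single sample size. By (4.2), the posterior mean is optimal as well whenever the oracle's own learning curve has no jump near $n$. By (4.3) and convexity, the average of the last $m+1$ posterior means is competitive even at such jumps.

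**Corollary 4.1 (No equivariant algorithm does better).** *Suppose that $P$ is exchangeable and that $\delta_n=(\mathcal C_{n+1}(g)/n)^{1/3}\le1$. Fix $s$. Take any equivariant procedure, possibly designed for $g$ and $P$, and give it $\lceil(1-\delta_n)n\rceil$ observations. The logarithmic risk of $\hat\varphi_n$ at $f_0$ exceeds that of this procedure by at most $c_B\delta_n$.*

*Proof.* Take $m=\lfloor\delta_nn\rfloor$ in (4.1), so that $\rho\le\delta_n^2$. Neither risk depends on $s$. ∎

By Lemma 3.2, $\delta_n\to0$ uniformly in $p$ for Hölder functions of a fixed number of variables. The same is true of the additive functions in part 2 whenever $T_0=o(n)$. This includes polynomially large $p$ with $T_0\asymp n/\log p$, where the selection term in the minimax rate is of order one.

**Remark 4.1.** For a general design, Theorem 4.1 holds on average over the labels. Some averaging is needed: if the columns have different marginal laws, a competitor designed for one $s$ can recognize the active columns from the covariates alone.

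**Remark 4.2.** The oracle's cumulative logarithmic risk is the mutual information between $s$ and the data, which is at most $q\log p$. Hence $\mathcal R_n^\star\lesssim q\log p/n$. Taking $m=\lfloor n/2\rfloor$ in (4.3) recovers, for the averaged posterior mean, the familiar bound $n^{-2\alpha/(2\alpha+q)}\log n+q\log p/n$.

## 5. When Do Bayesian Trees Overfit?

In this section $P$ is uniform, $q$ and $g$ are fixed, and

$$
\frac{\log p}{n}\to\kappa\in(0,\infty).
$$

No smoothness is assumed of $g$.

### 5.1 The Exact Learning Curve

Let $U$ be uniform on $[0,1]^q$ and let $Y=g(U)+\varepsilon$. For $A\subseteq[q]$, let $\varphi_A(y\mid u_A)$ be the conditional density of $Y$ given $U_A$, and define

$$
g_A=\mathbb E[g(U)\mid U_A],\qquad G(A)=I(Y;U\mid U_A)=\mathbb E\log\frac{\phi(Y-g(U))}{\varphi_A(Y\mid U_A)} .
$$

Thus $G(A)$ is the information per observation that is lost by ignoring the variables outside $A$.

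**Definition 5.1.** Call $\kappa$ *regular* if $G(A)+\kappa|A|$ has a unique minimizer over $A\subseteq[q]$. In that case, denote the minimizer by $A_\kappa$ and put

$$v_\kappa=\mathbb E\,[g(U)-g_{A_\kappa}(U_{A_\kappa})]^2.$$

**Lemma 5.1.** *All but at most $q$ values of $\kappa$ are regular, and $A_\kappa$ shrinks as $\kappa$ grows.*

*Proof.* For $j\notin A$, independence gives $G(A)-G(A\cup\{j\})=I(Y,U_A;U_j)$. This is nondecreasing in $A$, so $G$ is submodular.

Let $A$ and $A'$ be minimizers at $\kappa\le\kappa'$. Replacing them by $A\cup A'$ and $A\cap A'$ lowers the sum of the two objectives by at least $(\kappa'-\kappa)|A'\setminus A|$. If $\kappa<\kappa'$, this forces $A'\subseteq A$.

If $\kappa=\kappa'$ and $A\ne A'$, the union and intersection are minimizers of different sizes. Then $\kappa$ is a kink of the concave function $\min_A\{G(A)+\kappa|A|\}$. Its slopes lie in $\{0,\dots,q\}$, so it has at most $q$ kinks. ∎

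**Theorem 5.1.** *Let $\Pi$ be the prior* (P1)–(P4), *let $\kappa$ be regular, and write $A=A_\kappa$. In parts* (a)–(c), *$s$ may be any fixed label vector.*

**(a) The posterior mean is optimal.** *We have $\mathbb E\,[\hat f_n(X)-g_A(X_{s_A})]^2\to0$. Moreover,*

$$
\lim\mathcal R_n(\Pi)=\lim\mathcal R_n^\star=v_\kappa,\qquad \lim\mathcal K_n(\Pi)=\lim\mathcal K_n^\star=G(A).
$$

**(b) The posterior finds exactly the variables in $A$ among the active ones.** *In probability,*

$$
\Pi\big(W\cap\{s_1,\dots,s_q\}=\{s_j:j\in A\}\,\big|\,Z^n\big)\to1 .
$$

**(c) The posterior draws have twice the optimal risk.** *For every $\delta>0$, in probability,*

$$
\Pi\Big(\big|\,\|f-f_0\|^2-2v_\kappa\big|\le\delta\ \text{ and }\ \Big|\frac1n\sum_{i=1}^n[Y_i-f(X_i)]^2-1\Big|\le\delta\ \Big|\ Z^n\Big)\to1 .
$$

**(d) This excess is unavoidable.** *If $\Pi'$ is any sequence of priors on functions bounded by $B$ with $\mathcal K_n(\Pi')\to G(A)$, then*

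$$\mathbb E\int\|f-f_0\|^2\,d\Pi'(f\mid Z^n)\to2v_\kappa.$$

*Proof.* Section 8.

A posterior draw thus has training error $1$ and test error $1+2v_\kappa$. The posterior mean has test error $1+v_\kappa$, and no equivariant method does better. The factor two is familiar when the truth is drawn from the prior, as in [1]. Here it holds at a fixed function, under a prior that does not know its shape.

**Corollary 5.1 (The overfitting threshold).** *Suppose that $g$ is not almost everywhere equal to a function of fewer than $q$ coordinates, and put*

$$
\kappa_0=\min_{A\subsetneq[q]}\frac{G(A)}{q-|A|}>0 .
$$

*If $\kappa<\kappa_0$, the posterior is consistent. If $\kappa>\kappa_0$ is regular, the posterior overfits, with $v_\kappa>0$, and no equivariant estimator is consistent.*

*Proof.* By assumption, $G(A)>0$ and $g_A\ne g$ for every proper subset $A$. The set $[q]$ is the unique minimizer exactly when $\kappa<\kappa_0$. Apply Theorem 5.1. ∎

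For example, let $g(u)=b\prod_{j\le q}\operatorname{sign}(u_j-1/2)$. Then $G(A)=G(\emptyset)$ for every proper subset $A$. The risk therefore jumps from $0$ to $b^2$ at $\kappa_0=G(\emptyset)/q$.

### 5.2 The Role of the Subset Prior

Two common alternatives to (P2) lose these guarantees.

**Theorem 5.2.**

**(a) An extra penalty is harmful.** *In* (P2), *replace $2^{-q^t}$ by $2^{-q^t}p^{-aq^t}$ for some $a>0$. Let $q=1$, put $V=\operatorname{Var}g(U)$, and suppose that*

$$
\frac{V}{2(1+a)}<\kappa<G(\emptyset). \tag{5.1}
$$

*Then the posterior probability of the constant functions tends to one, and the quadratic risk has lower limit at least $V$. Under* (P2) *itself, the risk tends to zero.*

*For every $a>0$, the interval* (5.1) *is nonempty when $g$ is nonconstant and $b=\sup|g-\mathbb Eg(U)|$ is small enough. The ratio of its endpoints tends to $1+a$ as $b\to0$.*

**(b) The subset layer is needed.** *Omit* (P2), *and draw each split direction uniformly from $[p]$. If $g$ is continuous and nonconstant, then for every $\kappa>0$ there is a $\delta>0$ such that $\Pi(\|f-f_0\|\le\delta\mid Z^n)\to0$ in probability.*

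*Proof.* Section 9.

For weak signals, the factor $p^{-aq^t}$ thus multiplies the required sample size by at least $1+a-o(1)$. Without a subset layer, the prior pays $\log p$ at every split on an active variable, where (P2) pays it once per tree.

## 6. Discussion

Bayesian forests with a subset prior asymptotically lose nothing by not knowing the shape of a sparse regression function. This remains true after the posterior has begun to overfit. Control of overfitting, which drives the contraction theory, is therefore not necessary for optimal prediction. In logarithmic loss, with known noise variance, it is incompatible with optimal prediction once $v_\kappa>0$.

The results have several limits. We assume Gaussian noise with known variance, and we clip the forest at a known bound. We analyze the exact posterior and make no claim about MCMC. The remainder in (4.1) is of order $\sqrt\rho$, so it does not improve the contraction rates of [20] when $p$ is small. Its purpose is to identify the leading term when selecting the variables is the main difficulty. Finally, we do not know whether the term $\mathcal K^\star_{n-m}-\mathcal K^\star_n$ in (4.2) can be dropped when $\mathcal R_n^\star$ is replaced by $\mathcal R^\star_{n-m}$.

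## 7. Proof of Theorem 4.1

### 7.1 Proof of Lemma 2.1

Consider two laws for the pair $(f,Z^{n+1})$. Under $\mathbb M$, we draw $f\sim\Pi$ and then $Z^{n+1}\sim P_f^{n+1}$. Under $\mathbb Q$, we draw $Z^{n+1}\sim Q^{n+1}$ and then $f\sim\Pi(\cdot\mid Z^{n+1})$. The conditional law of $f$ given the data is the same in both cases, so

$$\mathrm{KL}(\mathbb Q\|\mathbb M)=D_{n+1}.$$

For $n-m<i\le n+1$, define

$$
w_i=\frac{\varphi^\star_{n-m}(Y_i\mid X_i)}{\varphi_f(Y_i\mid X_i)} .
$$

Under $\mathbb M$, given $f$ and $Z^{n-m}$, these variables are independent with mean one. For $0<\lambda\le1/2$, the product $\prod_i[1+\lambda(w_i-1)]$ therefore has mean one under $\mathbb M$. The Donsker–Varadhan inequality gives

$$
\sum_{i=n-m+1}^{n+1}\mathbb E_{\mathbb Q}\log[1+\lambda(w_i-1)]\le D_{n+1}.
$$

The law $Q^{n+1}$ is exchangeable, and the posterior is symmetric in the observations. Hence the $m+1$ summands are equal. Write $w=w_{n+1}$. Since $\log(1+u)\ge u-u^2$ for $u\ge-1/2$,

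$$
\mathbb E_{\mathbb Q}w-1\le\frac{D_{n+1}}{(m+1)\lambda}+\lambda\,\mathbb E_{\mathbb Q}(w-1)^2. \tag{7.1}
$$

The numerator of $w$ is a mixture of normal densities with means in $[-B,B]$, and $|f|\le B$. Thus

$$0\le w\le\exp(2B|Y_{n+1}|+B^2/2).$$

Because $|Y_{n+1}|\le B+|\varepsilon_{n+1}|$, it follows that $\mathbb E_{\mathbb Q}(w-1)^2\le V_B:=2e^{13B^2}$.

If $D_{n+1}/(m+1)\le V_B/4$, optimizing over $\lambda$ in (7.1) yields

$$
\mathbb E_{\mathbb Q}w-1\le2\sqrt{V_BD_{n+1}/(m+1)} .
$$

Otherwise the right side exceeds $V_B$, and the same bound follows from $\mathbb E_{\mathbb Q}w-1\le\sqrt{V_B}$. Note that $2\sqrt{V_B}\le c_B$.

It remains to identify $\mathbb E_{\mathbb Q}w$. By Bayes' formula,

$$
d\Pi(f\mid Z^{n+1})=\frac{\varphi_f(Y_{n+1}\mid X_{n+1})}{\hat\varphi_n(Y_{n+1}\mid X_{n+1})}\,d\Pi(f\mid Z^n).
$$

When $w$ is integrated against this measure, the factor $\varphi_f$ cancels, and

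$$
\int w\,d\Pi(f\mid Z^{n+1})=\frac{\varphi^\star_{n-m}(Y_{n+1}\mid X_{n+1})}{\hat\varphi_n(Y_{n+1}\mid X_{n+1})}.
$$

Taking expectations proves the lemma. ∎

### 7.2 Inequalities (4.1)–(4.3)

By Jensen's inequality and Lemmas 2.1 and 3.1,

$$
\mathcal K_n(\Pi)-\mathcal K^\star_{n-m}=\mathbb E\log\frac{\varphi^\star_{n-m}(Y_{n+1}\mid X_{n+1})}{\hat\varphi_n(Y_{n+1}\mid X_{n+1})}\le\log(1+c_B\sqrt\rho)\le c_B\sqrt\rho .
$$

This is (4.1). Inserting it into (2.2) gives (4.2).

For (4.3), sum (2.2) over $k=n-m,\dots,n$. The terms of the sum in (2.1) are nonnegative, so the total is at most $2(1+B^2)\mathcal C_{n+1}(g)$. Finally, $\mathcal R_k^\star\le\mathcal R^\star_{n-m}$ for these $k$. ∎

## 8. Proof of Theorem 5.1

The design and the prior are invariant under relabelling. We may therefore take $s=(1,\dots,q)$ in any statement about a fixed label vector. Throughout, $p=p_n$ is held fixed while an auxiliary sample size $N$ varies. Constants $c$ and $C$ do not depend on $n$, $N$ or $p$. For $A\subseteq[q]$, write

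$$
L_f=\prod_{i=1}^N\varphi_f(Y_i\mid X_i),\qquad L_A=\prod_{i=1}^N\varphi_A(Y_i\mid X_{i,A}),\qquad \Lambda_N(A)=NG(A)+|A|\log p .
$$

The true likelihood is $L_0:=L_{[q]}$.

### 8.1 Integrating Out the Irrelevant Columns

**Lemma 8.1.** *Fix $s=(1,\dots,q)$. Let $\Pi'$ be a distribution on pairs $(f,W)$ such that $|f|\le B$ and $f$ depends only on $x_W$. Put $\mathcal F_A=\{W\cap[q]=A\}$.*

1. *Let $E_f$ be jointly measurable events that depend on the data only through the responses and the columns outside $[q]\setminus A$. Then*
$$
\mathbb E\int_{\mathcal F_A}\mathbb I_{E_f}\frac{L_f}{L_A}\,d\Pi'=\int_{\mathcal F_A}P_f^N(E_f)\,d\Pi'. \tag{8.1}
$$

2. *Suppose that $\Pi'(\mathcal F_A)\le c\,p^{-|A|}$ for all $A$. Then there is a random variable $\zeta\ge0$ with $\mathbb E\zeta\le C\sqrt N$ such that, for all $A$,*
$$
\log\int_{\mathcal F_A}\frac{L_f}{L_0}\,d\Pi'\le-\Lambda_N(A)+\zeta. \tag{8.2}
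$$

*Proof.* Delete the columns in $[q]\setminus A$. Under the true law, the conditional density of a response given the remaining columns is $\varphi_A$. Under $P_f$, with $(f,W)\in\mathcal F_A$, it is $\varphi_f$. So $L_f/L_A$ is the likelihood ratio of the reduced data, and Fubini's theorem gives (8.1).

For the second part, put

$$
\xi_A=\log\Big(c^{-1}p^{|A|}\int_{\mathcal F_A}\frac{L_f}{L_A}\,d\Pi'\Big).
$$

By (8.1), $\mathbb Ee^{\xi_A}\le1$, so $\mathbb E\xi_A^+\le1$. The variable $\log(L_0/L_A)$ is a sum of $N$ independent copies of a variable with mean $G(A)$ and finite variance. Hence (8.2) holds with

$$
\zeta=|\log c|+\sum_{A\subseteq[q]}\Big(\xi_A^++\big|\log(L_0/L_A)-NG(A)\big|\Big),
$$

and $\mathbb E\zeta\le C\sqrt N$. ∎

If the law of $W$ is invariant under relabelling and $|A|=j$, then

$$
\Pi'(\mathcal F_A)\le\frac{\mathbb E\,(|W|)_j}{(p)_j}\le e^j\,\mathbb E|W|^j\,p^{-j}.
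$$

Part 2 therefore applies to the forest prior, for which $|W|\le\sum_tq^t$ has moments bounded uniformly in $p$. It also applies to the oracle's prior, for which $|W|=q$.

### 8.2 The Oracle's Learning Curve

From now on $A=A_\kappa$, and $s$ is uniform until Section 8.4. Let

$$I_N=I(s;Z^N)=\sum_{k<N}\mathcal K_k^\star.$$

We introduce a stronger oracle, which is also told the subvector $s_A$. Let $\varphi_k^\circ$ be its predictive density after $k$ observations, and let $\mathcal K_k^\circ$ be its logarithmic risk. This oracle could predict with $\varphi_A(\cdot\mid X_{s_A})$. Thus $\mathcal K_k^\circ\le G(A)$, and $\mathcal K_k^\circ$ is nonincreasing in $k$. The chain rule gives

$$
I_N=I(s_A;Z^N)+I(s;Z^N\mid s_A)\le|A|\log p+\sum_{k<N}\mathcal K_k^\circ\le\Lambda_N(A). \tag{8.3}
$$

For a matching lower bound, note that $I_N=-\mathbb E\log\int(L_f/L_0)\,d\Pi'$ when $\Pi'$ is the oracle's prior. By symmetry, this expectation can be computed at a fixed $s$. Exponentiating (8.2) and summing over all subsets gives

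$$
I_N\ge\min_{A'\subseteq[q]}\Lambda_N(A')-C\sqrt N. \tag{8.4}
$$

By Lemma 3.2, we can choose integers $m=m_n$ with

$$
m/n\to0,\qquad \sqrt n/m\to0,\qquad \mathcal C_{n+1}(g)/m\to0 .
$$

Since $\kappa$ is regular, for large $n$ the set $A$ minimizes $\Lambda_N$ whenever $|N-n|\le2m$. Monotonicity of $\mathcal K_k^\star$, together with (8.3) and (8.4), yields

$$
\mathcal K^\star_{n-m}\le\frac{I_{n-m}-I_{n-2m}}m\le G(A)+\frac{C\sqrt n}{m}=G(A)+o(1). \tag{8.5}
$$

Next take $N=n+m$. Inequalities (8.3) and (8.4) give

$$\sum_{k<N}[G(A)-\mathcal K_k^\circ]\le C\sqrt n.$$

The summands are nonnegative and nondecreasing in $k$. Keeping only the last $m$ of them, we obtain $m\,[G(A)-\mathcal K_n^\circ]\le C\sqrt n$. Therefore

$$
\mathcal K_n^\circ\to G(A). \tag{8.6}
$$

### 8.3 Parts (a) and (d)

By (4.1) and (8.5),

$$
\mathcal K_n^\circ\le\mathcal K_n^\star\le\mathcal K_n(\Pi)\le G(A)+o(1).
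$$

With (8.6), this proves that both logarithmic risks converge to $G(A)$.

Any predictive density $\chi$ built from $Z^n$ and $s_A$ has logarithmic risk

$$\mathcal K_n^\circ+\mathbb E\,\mathrm{KL}(\varphi_n^\circ\|\chi).$$

Taking $\chi=\varphi_A$ shows that $\mathbb E\,\mathrm{KL}(\varphi_n^\circ\|\varphi_A)\to0$. Now let $\Pi'$ be any sequence of priors as in (d), with predictive density $\hat\varphi_n'$. Taking $\chi=\hat\varphi'_n$ shows that $\mathbb E\,\mathrm{KL}(\varphi_n^\circ\|\hat\varphi_n')\to0$.

It follows that the expected squared Hellinger distances between $\varphi_n^\circ$, $\varphi_A$ and $\hat\varphi'_n$ all tend to zero. These densities have uniformly bounded fourth moments. By the Cauchy–Schwarz inequality, the differences between their first two moments tend to zero in mean square. In particular, in mean square,

$$
\int f(X)\,d\Pi'(f\mid Z^n)-g_A(X_{s_A})\to0, \tag{8.7}
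$$

$$
\int f(X)^2\,d\Pi'(f\mid Z^n)-\mathbb E\big[f_0(X)^2\,\big|\,s,X_{s_A}\big]\to0. \tag{8.8}
$$

Taking $\Pi'=\Pi$ in (8.7) proves the first claim of (a), and it gives $\mathcal R_n(\Pi)\to v_\kappa$.

The mean of $\varphi_n^\circ$ minimizes the quadratic risk among all estimators based on $Z^n$ and $s_A$. It also approaches $g_A(X_{s_A})$ in mean square, so its risk tends to $v_\kappa$. Since $\mathcal R_n^\star$ lies between this risk and $\mathcal R_n(\Pi)$, part (a) follows.

For (d), expand $(f-f_0)^2$ and use (8.7) and (8.8). The limit is $2\|g\|^2-2\|g_A\|^2=2v_\kappa$.

### 8.4 Parts (b) and (c)

Fix $s=(1,\dots,q)$, take $N=n$, and put

$$
M=\int L_f\,d\Pi,\qquad \Xi=\log(M/L_0)+\Lambda_n(A).
$$

By (8.2), $\Xi\le\zeta+q\log2$ for large $n$. By symmetry, $\mathbb E\log(L_0/M)=I_n+D_n$. Inequality (8.3) and Lemma 3.1 then give $\mathbb E\,\Xi\ge-\mathcal C_n(g)$. Consequently $\mathbb E|\Xi|=o(n)$, and

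$$
M=L_0\,e^{-\Lambda_n(A)+o_P(n)}=L_A\,p^{-|A|}e^{o_P(n)}. \tag{8.9}
$$

For $A'\ne A$, regularity gives $\Lambda_n(A')-\Lambda_n(A)\ge cn$ for large $n$. Dividing the bound in (8.2) by (8.9) shows that

$$\Pi(\mathcal F_{A'}\mid Z^n)\le e^{-cn+o_P(n)}.$$

This proves (b).

For (c) we use a testing argument in the manner of Schwartz [22], with $L_A$ in place of the true likelihood. Let $E$ be the event that

$$
\Big|\frac1n\sum_iY_i^2-1-\|g\|^2\Big|\le\delta\qquad\text{and}\qquad\Big|\frac1n\sum_iY_i\,g_A(X_{i,A})-\|g_A\|^2\Big|\le\delta .
$$

Its probability under the true law tends to one. Call $f$ *bad* if

$$
\big|\,\|f\|^2-\|g\|^2\big|>2\delta\qquad\text{or}\qquad\big|\langle f,g_A\rangle-\|g_A\|^2\big|>2\delta .
$$

Set $E_f=E$ if $f$ is bad. Otherwise let $E_f$ be the event that $\big|n^{-1}\sum_i[Y_i-f(X_i)]^2-1\big|>\delta$.

Under $P_f$, the two averages that define $E$ have means $1+\|f\|^2$ and $\langle f,g_A\rangle$. All the summands are uniformly sub-exponential. Bernstein's inequality therefore gives $P_f^n(E_f)\le2e^{-c_\delta n}$ for all $f$, with $c_\delta>0$.

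On $\mathcal F_A$, the events $E_f$ do not involve the columns in $[q]\setminus A$. By (8.1),

$$
\mathbb E\int_{\mathcal F_A}\mathbb I_{E_f}\frac{L_f}{L_A}\,d\Pi\le C\,p^{-|A|}e^{-c_\delta n}.
$$

Combine this bound with Markov's inequality, (8.9) and part (b). The posterior concentrates on those $f$ in $\mathcal F_A$ which are not bad and whose training error is within $\delta$ of one.

Such an $f$ does not depend on the coordinates in $[q]\setminus A$, so $\langle f,f_0\rangle=\langle f,g_A\rangle$. Hence

$$
\big|\,\|f-f_0\|^2-2v_\kappa\big|=\Big|\,\|f\|^2-\|g\|^2-2\big(\langle f,g_A\rangle-\|g_A\|^2\big)\Big|\le6\delta .
$$

Since $\delta$ is arbitrary, (c) follows. ∎

## 9. Proof of Theorem 5.2

We keep the notation of Section 8, with $N=n$ and $V=\operatorname{Var}g(U)$.

Under either modified prior, all trees are single leaves with probability bounded away from zero. On that event $f$ is the constant $\psi(\theta)$, with $\theta\sim\mathcal N(0,1)$. Restrict this constant to a small neighbourhood of $\mathbb Eg(U)$ and apply the law of large numbers. For each $\epsilon>0$, with probability tending to one,

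$$
M/L_0\ge e^{-n(V/2+\epsilon)}. \tag{9.1}
$$

### 9.1 Part (a)

The modified prior satisfies $\mathbb E|W|\le Cp^{-a}$. Thus

$$\Pi(W\neq\emptyset)\le Cp^{-a},\qquad \Pi(1\in W)\le Cp^{-1-a}.$$

We also have $L_\emptyset/L_0=e^{-nG(\emptyset)+o_P(n)}$. By (8.1) and Markov's inequality,

$$
\int_{1\in W}\frac{L_f}{L_0}\,d\Pi\le e^{-n(1+a)\kappa+o_P(n)},\qquad \int_{1\notin W,\,W\ne\emptyset}\frac{L_f}{L_0}\,d\Pi\le e^{-n(G(\emptyset)+a\kappa)+o_P(n)} .
$$

Under (5.1), both $(1+a)\kappa$ and $G(\emptyset)+a\kappa$ exceed $V/2$. Comparison with (9.1) gives $\Pi(W=\emptyset\mid Z^n)\to1$.

The posterior mean is then uniformly close to a constant, so its risk is at least $V-o(1)$. Under (P2), on the other hand, $\kappa<G(\emptyset)$ gives $A_\kappa=\{1\}$, and the risk tends to zero by Theorem 5.1.

It remains to examine the interval. Put $\bar g=\mathbb Eg(U)$, and let $\theta,\theta'$ be independent copies of $g(U)-\bar g$. Then

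$$
\frac V2-G(\emptyset)=\mathrm{KL}\big(\varphi_\emptyset\,\|\,\phi(\cdot-\bar g)\big)\le\mathbb Ee^{\theta\theta'}-1\le\frac{e^{b^2}V^2}2 ,
$$

where the first inequality bounds $\mathrm{KL}$ by the $\chi^2$ divergence. Since $V\le b^2$, we obtain $2G(\emptyset)/V\to1$ as $b\to0$. This proves both claims about the interval.

### 9.2 Part (b)

Beyond a fixed depth, the split probability is at most $1/4$. The size of a tree is therefore dominated by that of finitely many subcritical Galton–Watson trees. By (P1), the total number $S$ of splits in the forest has finite moments of all orders.

The prior probability of at least $j$ splits in the directions $[q]$ is at most

$$
\mathbb E\binom Sj\Big(\frac qp\Big)^j\le C_j\,p^{-j}.
$$

Choose $j$ with $j\kappa>V/2$. Since $\mathbb E(L_f/L_0)=1$, Markov's inequality and (9.1) show that the posterior probability of these forests tends to zero.

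For any other forest, $\mathbb E[f(X)\mid X_{[q]}]$ is constant on the cells of a grid formed by fewer than $j$ axis-parallel cuts. Its distance from $g$ is at most $\|f-f_0\|$.

The step functions of this kind that are bounded by $B$ form a compact subset of $L_2$, because their cuts and heights range over compact sets. A continuous nonconstant $g$ does not belong to this subset, so it lies at a positive distance from it. Any smaller $\delta>0$ satisfies the claim. ∎

## 10. Proof of Lemma 3.2

We first construct a random tree that approximates one $\alpha$-Hölder function $w$ on $[0,1]^j$.

Fix an integer $\ell\ge1$. Grow a complete tree of depth $j\ell$, cycling through the $j$ directions. Draw each cut uniformly from the central fraction $1/\ell$ of the side being split. There are $2^{j\ell}$ leaves, and each side of each leaf has length at most

$$
\Big(\frac{1+1/\ell}2\Big)^\ell\le e\,2^{-\ell}.
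$$

Let $\bar w_k$ be the Lebesgue average of $w$ over the $k$th leaf. Give the leaves independent values with laws $\mathcal N(T^{-1/2}\bar w_k,\,4^{-\ell}/T)$, and call the resulting step function $h_w$.

We compute the divergence of this law from the prior node by node. An internal node costs at most

$$\log(1/\gamma)+\eta\log(1+j\ell)+\log j+\log\ell.$$

A leaf costs at most

$$\log\frac1{1-\gamma}+\ell\log2+\frac{\|w\|_\infty^2}2.$$

The total divergence is therefore $O(\ell\,2^{j\ell})$. For every $u$, Hölder continuity gives

$$
\mathbb E\,[\sqrt T\,h_w(u)-w(u)]^2\lesssim2^{-2\alpha\ell}. \tag{10.1}
$$

When $u$ is uniform, the error $\sqrt T\,h_w(u)-w(u)$ has mean zero. For $j=0$, the same construction gives a single leaf at cost $O(\ell)$.

**Part 1.** Fix any $T$ with $\pi(T)>0$. Take $J_1=[q]$ and $w=\sqrt T\,g$ for the first tree. Take empty blocks and $w=0$ for the other trees. The map $\psi$ is $1$-Lipschitz, and $\psi(g)=g$. Since (10.1) holds pointwise, for every design we obtain

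$$
\mathcal C_n(g)\lesssim\ell\,2^{q\ell}+n\,2^{-2\alpha\ell}.
$$

Choose $2^\ell\asymp n^{1/(2\alpha+q)}$.

**Part 2.** Take $T=T_0$, and use independent trees with $w=g^t$. The blocks are disjoint and the design is uniform, so the errors of different trees are independent and centred. The mean squared error of the forest is thus the average of the quantities in (10.1). Also $\log(1/\pi(T_0))+T_0+2q\lesssim T_0$. Hence

$$
\mathcal C_n(g)\lesssim T_0\,\ell\,2^{\bar q\ell}+n\,2^{-2\alpha\ell}.
$$

Choose $2^\ell\asymp(n/T_0)^{1/(2\alpha+\bar q)}$.

**Part 3.** Let $g'$ be a Lipschitz function bounded by $B$, and use the law $\nu$ constructed for $g'$ in part 1. Then

$$\limsup_n\mathcal C_n(g)/n\le\|g-g'\|^2.$$

The right side can be made arbitrarily small. ∎
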